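# Pushforwards by polynomial division and Euler characteristics of resolved Weierstrass models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esole, Jefferson and Kang gave a formula for the pushforward of a power series in the exceptional divisor of a blowup along a complete intersection. We prove it by one polynomial division, without Segre classes, normal bundles or symmetric functions. The only geometric inputs are an empty intersection and a dimension count. We then recover by hand their generating functions for the Euler characteristics of crepant resolutions of Tate models, as instances of a single formula.

## 1 Introduction

The singular Weierstrass models produced by Tate's algorithm describe gauge theories in F-theory, where the Euler characteristics of their crepant resolutions enter anomaly and tadpole conditions. For a smooth Weierstrass model over a base of any dimension, Aluffi and Esole [AE] computed the Euler characteristic by pushing the total Chern class down to the base. Fullwood and van Hoeij [FH1] did the same for resolved SU(5), SO(10) and E₆ models. Esole, Jefferson and Kang [EJK] treated all the exceptional groups and the classical groups of small rank.

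The central result of [EJK] is a pushforward formula for blowups, Theorem 1.1 below. The case of a power of the exceptional divisor is already in [FH1, Lemma 2.1]. The formula was later extended to singular complete intersections [FH2, §3] and to weighted blowups [AJO], and Jefferson and Turner [JT] implemented its iteration in a computer package.

The proofs in [FH1, EJK, FH2] share one plan. They invoke the birational invariance of Segre classes, compute the Segre class of the center from its normal bundle, extract a coefficient, and transform that coefficient into the stated sum. In [EJK] the last step uses an identity of Jacobi for complete symmetric polynomials. This paper gives a direct proof that bypasses these steps.

### 1.1 Conventions

Varieties are defined over $\mathbb C$. The Chow ring of a nonsingular variety $X$ is $A_*(X)$, and $c(X)=c(TX)\cap[X]$. A divisor and its class have the same name, and pullback symbols are usually omitted. We use proper pushforward, intersection with Cartier divisors and the projection formula as in [Fu].

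### 1.2 The pushforward theorem and Lagrange interpolation

**Theorem 1.1** ([EJK, Theorem 1.8]). *Let $Z_1,\dots,Z_d$ be nonsingular hypersurfaces of a nonsingular variety $X$ that meet transversally in $Z$. Let $f:\widetilde X\to X$ be the blowup along $Z$, with exceptional divisor $E$. For a power series $Q(t)=\sum_a Q_at^a$ with $Q_a\in A_*(X)$, put $\widetilde Q(t)=\sum_a f^*Q_a\,t^a$. Then*

$$
f_*\widetilde Q(E)=\sum_{\ell=1}^d Q(Z_\ell)M_\ell,\qquad M_\ell=\prod_{m\ne\ell}\frac{Z_m}{Z_m-Z_\ell}.
$$

The right side has its usual meaning. The coefficient of each $Q_a$ is simplified with the $Z_i$ treated as indeterminates, and is then evaluated in $A_*(X)$. The proof shows that the denominators cancel. Terms with $a>\dim X$ vanish on both sides.

The idea is that the right side is the value at $t=0$ of the Lagrange polynomial interpolating $Q$ at $Z_1,\dots,Z_d$. Both sides therefore compute the constant term of the remainder of $Q(t)$ modulo $\prod_i(t-Z_i)$.

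The ingredients are classical. The relation $\prod_i(Z_i-E)=0$ is part of Keel's presentation of the Chow ring of a blowup [Ke], and it is a Stanley–Reisner relation in toric geometry. Interpolation has long been connected with Gysin maps of projective and flag bundles; see [GK, Tu].

### 1.3 Strategy

In [EJK], the Euler characteristics are obtained by pushing a rational function through as many as eight blowups with computer algebra. We instead follow triples of linear forms, which change under a blowup by subtraction. A crepant blowup preserves a certain sum over these triples. This invariance leaves at most one nontrivial term to evaluate for each model.

The sum over triples has the form of the fixed-point formula of equivariant cohomology [AB], with the triples in the role of the maximal cones of a fan. Here it follows from Theorem 1.1.

### 1.4 Organization of the paper

Section 2.1 contains the whole proof of Theorem 1.1. The rest of the paper concerns the Euler characteristics. Section 3 derives a general formula, Section 4 applies it to SU(2), and Section 5 proves [EJK, Theorem 6.1]. Section 6 collects final remarks.

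## 2 Pushforwards

### 2.1 The pushforward theorem

**Lemma 2.1.** *In the setting of Theorem 1.1:*

(a) $\prod_{i=1}^d(Z_i-E)=0$ *in* $A_*(\widetilde X)$;

(b) $f_*1=1$, *and* $f_*E^k=0$ *for* $0<k<d$.

*Proof.* (a) Let $z_i$ and $e$ be local equations of $Z_i$ and $E$. By the definition of the blowup, the $f^*z_i$ generate the ideal $(e)$, so the functions $f^*z_i/e$ have no common zero. Thus the effective divisors $f^*Z_i-E$ have empty intersection.

(b) Since $f$ is birational, $f_*1=1$. For $k>0$, the class $E^k$ is represented by a cycle of dimension $\dim X-k$ lying in $E$. Its image lies in $Z$, which has smaller dimension when $k<d$. ∎

*Proof of Theorem 1.1.* By the projection formula we may take $Q(t)=t^a$. Treat the $Z_i$ as indeterminates and divide by a monic polynomial in $\mathbb Z[Z_1,\dots,Z_d][t]$:

$$
Q(t)=U(t)\prod_{i=1}^d(t-Z_i)+R(t),\qquad \deg_t R<d. \tag{2.1}
$$

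Setting $t=Z_\ell$ gives $R(Z_\ell)=Q(Z_\ell)$. Hence

$$
R(t)=\sum_{\ell=1}^d Q(Z_\ell)\prod_{m\neq\ell}\frac{Z_m-t}{Z_m-Z_\ell}, \tag{2.2}
$$

because both sides have degree less than $d$ and agree at $d$ points. In particular, $\sum_\ell Q(Z_\ell)M_\ell$ is the polynomial $R(0)$.

Now evaluate (2.1) in $A_*(\widetilde X)$ at $t=E$. Lemma 2.1(a) gives $Q(E)=R(E)$. Lemma 2.1(b) and the projection formula give $f_*R(E)=R(0)$. ∎

**Remark 2.2.** By linearity, (2.2) and the equality $f_*Q(E)=R(0)$ hold for every polynomial $Q$, even if its coefficients involve the $Z_i$. By (2.1), the difference $R(0)-Q(0)$ is divisible by $Z_1\cdots Z_d$.

### 2.2 The projective bundle

Let $B$ be a nonsingular projective variety, $\mathscr L$ a line bundle on $B$, and $L=c_1(\mathscr L)$. Consider the bundle of lines

$$
\pi:X_0=\mathbb P(\mathscr O_B\oplus\mathscr L^{2}\oplus\mathscr L^{3})\to B .
$$

With $H=c_1(\mathscr O(1))$, its coordinates $z,x,y$ have classes $H$, $H+2L$, $H+3L$.

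The coordinates have no common zero, so $H(H+2L)(H+3L)=0$. The fibers are planes, so $\pi_*1=\pi_*H=0$ and $\pi_*H^2=1$. Therefore $\pi_*Q(H)$ is the coefficient of $t^2$ in the remainder of $Q(t)$ modulo $t(t+2L)(t+3L)$. Reading this coefficient from (2.2) gives [EJK, Theorem 1.11]:

$$
\pi_*Q(H)=\frac{Q(0)}{(2L)(3L)}+\frac{Q(-2L)}{(L)(-2L)}+\frac{Q(-3L)}{(-L)(-3L)}. \tag{2.3}
$$

## 3 Computing the Euler Characteristic

### 3.1 The Chern class of a crepant resolution

Let $S=V(s)$ be a nonsingular divisor of $B$, and let $Y_0\subset X_0$ be a Weierstrass model, of class $3H+6L$. As in [EJK], a sequence of blowups $X_n\to\dots\to X_0$ *gives a crepant resolution* of $Y_0$ when:

- each center is a transversal intersection of $d$ nonsingular hypersurfaces, where $d$ will always be $2$ or $3$;
- the current proper transform of $Y_0$ has multiplicity $d-1$ along that center, which is the crepancy condition given by adjunction;
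- the last proper transform $Y$ is nonsingular.

Write $p:X_n\to B$ and $\varphi:Y\to B$ for the projections. We use three published results, all of which are also used in [EJK].

1. (Chern–Gauss–Bonnet.) A nonsingular projective variety satisfies $\chi(Y)=\int c(Y)$.
2. (Batyrev [Ba].) Two projective crepant resolutions of a projective variety have the same Betti numbers.
3. (Aluffi [Al, Lemma 1.3].) In the setting of Theorem 1.1,
$$
c(T\widetilde X)=(1+E)\prod_{i=1}^d\frac{1+Z_i-E}{1+Z_i}\;c(TX). \tag{3.1}
$$

From now on the *letters* $x,y,z,s,e_1,\dots,e_n$ denote the classes on $X_n$ of the proper transforms of $V(x),V(y),V(z),V(s)$ and of the exceptional divisors. In this section each center is cut out by letters $Z_1,\dots,Z_d$. The blowup, written $(Z_1,\dots,Z_d\mid e)$, subtracts $E$ from each of these letters and adds the new letter $e=E$.

Put $\kappa=S-L$, and let $D$ run over the letters. Then

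$$
Y=\sum_D D-\kappa,\qquad c(TX_n)=\frac{c(TB)}{1+S}\prod_D(1+D). \tag{3.2}
$$

On $X_0$ the first equality reads $Y_0=3H+6L$, and the second follows from the Euler sequence. A blowup subtracts $(d-1)E$ from both sides of the first and preserves the second by (3.1). Adjunction now gives

$$
\varphi_*c(Y)=\frac{\Phi}{1+S}\,c(B),\qquad \Phi=p_*\Big(\frac{Y}{1+Y}\prod_D(1+D)\Big). \tag{3.3}
$$

### 3.2 Triples

A *triple* $\sigma$ consists of three letters, each with a linear form in $L,S$ called its *weight*. If $F$ is a polynomial in $L$, $S$ and the letters, $F_\sigma$ is obtained by replacing these three letters by their weights and all other letters by $0$. For example, a triple with weights $a,b,c$ has

$$
Y_\sigma=a+b+c+L-S.
$$

To $X_0$ we attach the three triples

$$
xys\,(2L,3L,S),\qquad yzs\,(L,-2L,S),\qquad xzs\,(-L,-3L,S).
$$

A blowup $(Z_1,\dots,Z_d\mid e)$ changes the list as follows.

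> **Rule.** A triple that does not contain all of $Z_1,\dots,Z_d$ is kept. A triple that contains them all is replaced by $d$ triples. To form the $\ell$-th, drop $Z_\ell$, give its weight to $e$, and subtract that weight from the weights of the other $Z_m$.

Summing over the triples of $X_n$, with weights $a,b,c$, define

$$
I_n(F)=S\sum_\sigma\frac{F_\sigma}{abc}.
$$

We assume for the rest of this section that no weight is zero at any stage. This fails only for E₈, which is handled by a limit in Section 5.

**Lemma 3.1.** *$I_n(F)$ is a polynomial in $L$ and $S$, and $p_*F=I_n(F)$.*

*Proof.* For $n=0$ this is (2.3). For $n>0$, express $F$ in the letters of $X_{n-1}$ by substituting $t$ for $e_n$ and $Z_m-t$ for each letter $Z_m$ of the center. Call the result $Q(t)$, and put $F'=R(0)$ as in (2.1). The last blowup pushes $F$ forward to $F'$, so by induction it suffices to prove

$$
I_n(F)=I_{n-1}(F'). \tag{3.4}
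$$

Let $\sigma$ be a triple of $X_{n-1}$. If $\sigma$ omits some $Z_m$, then $F'_\sigma=Q(0)_\sigma=F_\sigma$ by Remark 2.2.

Otherwise, let $\sigma_1,\dots,\sigma_d$ be the triples that replace $\sigma$. By (2.2), $F'_\sigma=\sum_\ell F_{\sigma_\ell}(M_\ell)_\sigma$. The rule makes $(M_\ell)_\sigma/abc$ the reciprocal of the product of the weights of $\sigma_\ell$. Summing over $\sigma$ gives (3.4). ∎

The lemma applies to power series degree by degree.

### 3.3 A closed formula

For a triple $\sigma$ with weights $a,b,c$, put

$$
\gamma_\sigma=\frac{(a-Y_\sigma)(b-Y_\sigma)(c-Y_\sigma)}{abc}.
$$

Expanding, and using $a+b+c=Y_\sigma+\kappa$, gives two identities:

$$
abc\,(1-\gamma_\sigma)=\tfrac12Y_\sigma\big(Y_\sigma^2+\kappa^2-a^2-b^2-c^2\big), \tag{3.5}
$$

$$
\frac{Y_\sigma(1+a)(1+b)(1+c)}{1+Y_\sigma}=(1+\kappa)Y_\sigma+abc\Big(1-\frac{\gamma_\sigma}{1+Y_\sigma}\Big). \tag{3.6}
$$

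We also have $I_n(Y)=0$, since it is a polynomial that is homogeneous of degree $-1$.

The next lemma is a formal version of Kodaira's formula $\chi=12\deg\mathscr L$ for elliptic surfaces.

**Lemma 3.2.** $S\sum_\sigma(1-\gamma_\sigma)=12L$.

*Proof.* On $X_0$ the three values of $\gamma_\sigma$ are $2-12L/S$, $1$ and $0$, so the claim holds there.

In general, (3.5) shows that the left side is $\frac12I_n(YN)$, where $N=Y^2-\sum_DD^2$. By (3.4) it suffices to check that $(YN)'$ is the polynomial $YN$ of the previous stage. In the letters of that stage,

$$
Q(t)=\big(Y-(d-1)t\big)\Big(N+2t\big(Z_1+\dots+Z_d-(d-1)Y\big)+d(d-3)t^2\Big).
$$

If $d=3$, then $Q$ has degree at most two, so $R(0)=Q(0)=YN$. If $d=2$, then modulo $(t-Z_1)(t-Z_2)$,

$$
Q(t)\equiv(Y-t)(N+2Z_1Z_2-2Yt).
$$

The remainder of $t^2$ has constant term $-Z_1Z_2$. Hence $R(0)=Y(N+2Z_1Z_2)-2YZ_1Z_2=YN$. ∎

**Proposition 3.3.** *For every linear form $\alpha$ in $L$ and $S$,*

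$$
(1+\alpha)\,\Phi=12L+S\sum_\sigma\Big(\alpha-\gamma_\sigma\,\frac{\alpha-Y_\sigma}{1+Y_\sigma}\Big). \tag{3.7}
$$

*The summand is $0$ if $Y_\sigma=0$. It is $\alpha$ if $Y_\sigma=\alpha$ or if $Y_\sigma$ is one of the weights of $\sigma$.*

*Proof.* Lemma 3.1, identity (3.6) and $I_n(Y)=0$ give

$$
\Phi=S\sum_\sigma\Big(1-\frac{\gamma_\sigma}{1+Y_\sigma}\Big).
$$

Multiply by $1+\alpha$, write $\frac{1+\alpha}{1+Y_\sigma}=1+\frac{\alpha-Y_\sigma}{1+Y_\sigma}$, and apply Lemma 3.2. For the last assertions, note that $\gamma_\sigma=1$ when $Y_\sigma=0$, and $\gamma_\sigma=0$ when $Y_\sigma$ is a weight. ∎

## 4 An Illustrative Example: SU(2)-Models

We abbreviate the letter $e_i$ to $i$. When $Y_\sigma$ is a weight of $\sigma$, we underline that weight. Otherwise we write $Y_\sigma$ after a semicolon.

An SU(2)-model is resolved by the single blowup $(x,y,s\mid 1)$. The triples

$$
yzs\,(L,-2L,S;\,0),\qquad xzs\,(-L,\underline{-3L},S)
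$$

are kept, and $xys$ is replaced by

$$
ys1\,(L,S-2L,\underline{2L}),\qquad xs1\,(-L,S-3L,3L;\,0),\qquad xy1\,(2L-S,3L-S,S;\,6L-2S).
$$

Take $\alpha=6L-2S$. Two summands of (3.7) vanish and the other three equal $\alpha$. Therefore

$$
\varphi_*c(Y)=\frac{12L+3S\alpha}{(1+S)(1+\alpha)}\,c(B)=6\,\frac{2L+3LS-S^2}{(1+S)(1+6L-2S)}\,c(B).
$$

## 5 Tables of Results

Table 1 lists the blowup sequences of [EJK, Table 5]. In its second column, the name of a group stands for that group's sequence. For USp(4) we use the sequence given there for SO(5), with $S$ unrestricted. As in [EJK, Theorem 6.1 and Remark 6.2], it is a hypothesis that the sequence resolves the given model.

**Theorem 5.1** ([EJK, Theorem 6.1]). *Suppose that a sequence in Table 1 gives a crepant resolution $Y$ of $Y_0$. Then, over a base of any dimension,*

$$
\varphi_*c(Y)=\frac{1}{(1+S)(1+\alpha)}\Big(12L+\nu S\alpha-\frac{SC}{1+\beta}\Big)\,c(B), \tag{5.1}
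$$

*where the last term is omitted if $C=0$. The degree of this class is the Euler characteristic of every projective crepant resolution of $Y_0$.*

**Table 1.** Blowup sequences and generating functions.

| Group | Blowups | $\alpha$ | $\nu$ | $C$ | $\beta$ |
|---|---|---|---|---|---|
| trivial | none | $6L$ | 2 | $0$ | |
| SU(2) | $(x,y,s\mid1)$ | $6L-2S$ | 3 | $0$ | |
| SU(3), G₂ | SU(2), $(y,1\mid2)$ | $6L-3S$ | 4 | $0$ | |
| USp(4), SO(5) | SU(2), $(x,y,1\mid2)$ | $6L-4S$ | 4 | $4S$ | $2L$ |
| SU(4), Spin(7), SO(6) | SU(3), $(x,2\mid3)$ | $6L-4S$ | 5 | $2L$ | $4L-2S$ |
| F₄ | SU(4), $(2,3\mid4)$ | $6L-4S$ | 6 | $0$ | |
| Spin(8) | SU(3), $(x-x_isz,2\mid3)$, $(x-x_jsz,2\mid4)$ | $6L-4S$ | 6 | $0$ | |
| SU(5) | USp(4), $(y,1\mid3)$, $(y,2\mid4)$ | $6L-5S$ | 7 | $5(2L-S)$ | $L$ |
| Spin(10) | SU(4), $(y,3\mid4)$, $(2,3\mid5)$ | $6L-5S$ | 8 | $4(3L-2S)$ | $2L-S$ |
| E₆ | F₄, $(y,3\mid5)$, $(y,4\mid6)$ | $6L-5S$ | 9 | $3(4L-3S)$ | $3L-2S$ |
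| E₇ | Spin(10), $(2,4\mid6)$, $(4,5\mid7)$ | $6L-5S$ | 10 | $2(5L-4S)$ | $4L-3S$ |
| E₈ | Spin(10), $(4,5\mid6)$, $(2,4,6\mid7)$, $(4,7\mid8)$ | $6L-5S$ | 12 | $0$ | |
| SO(3) | $(x,y\mid1)$ | $4L$ | 3 | $0$ | |

In the Spin(8) row, $x_i$ and $x_j$ are sections of $\mathscr L^2(-S)$. For SO(3), SO(5) and SO(6) one has $S=4L$, $2L$ and $2L$ respectively, and the coefficient of $c(B)$ in (5.1) reduces to

$$
\frac{12L}{1+4L},\qquad \frac{4L(3+4L)}{(1+2L)^2},\qquad \frac{12L}{1+2L}.
$$

Placing (5.1) over a common denominator gives the other entries of [EJK, Table 7].

Table 2 records the application of the rule of §3.2. Each row shows the triples that are replaced, and all other triples are carried along. The last column counts the triples in the full list with $Y_\sigma\ne0$.

**Table 2.** Lists of triples.

| List | Obtained from | Triples | Count |
|---|---|---|---|
| $T_0$ | | $xys\,(2L,3L,S;6L)$, $yzs\,(L,-2L,S;0)$, $xzs\,(-L,\underline{-3L},S)$ | 2 |
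| $T_1$ | $T_0$, $(x,y,s\mid1)$ | $xys\to ys1\,(L,S-2L,\underline{2L})$, $xs1\,(-L,S-3L,3L;0)$, $xy1\,(2L-S,3L-S,S;6L-2S)$ | 3 |
| $T_2$ | $T_1$, $(y,1\mid2)$ | $ys1\to s12\,(S-2L,L,\underline L)$, $ys2\,(-L,S-2L,2L;0)$ | |
| | | $xy1\to x12\,(2L-S,2S-3L,\underline{3L-S})$, $xy2\,(2L-S,3L-2S,S;6L-3S)$ | 4 |
| $T_3$ | $T_2$, $(x,2\mid3)$ | $x12\to 123\,(2S-3L,\underline L,2L-S)$, $x13\,(-L,2S-3L,3L-S;0)$ | |
| | | $xy2\to y23\,(3L-2S,2S-2L,2L-S;4L-2S)$, $xy3\,(2L-2S,3L-2S,S;6L-4S)$ | 5 |
| $T_4$ | $T_3$, $(2,3\mid4)$ | $123\to134\,(2S-3L,L-S,L;0)$, $124\,(2S-3L,\underline{S-L},2L-S)$ | |
| | | $y23\to y34\,(3L-2S,4L-3S,2S-2L;6L-4S)$, $y24\,(3L-2S,3S-4L,\underline{2L-S})$ | 6 |
| $T_5$ | $T_4$, $(y,3\mid5)$ | $xy3\to x35\,(2L-2S,3S-3L,\underline{3L-2S})$, $xy5\,(2L-2S,3L-3S,S;6L-5S)$ | |
| | | $y34\to345\,(L-S,2S-2L,\underline{3L-2S})$, $y45\,(S-L,2S-2L,4L-3S;2L-S)$ | 8 |
| $T_6$ | $T_5$, $(y,4\mid6)$ | $y24\to246\,(3S-4L,\underline{S-L},3L-2S)$, $y26\,(L-S,3S-4L,2L-S;0)$ | |
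| | | $y45\to456\,(S-L,4L-3S,S-L;3L-2S)$, $y56\,(L-S,\underline{4L-3S},2S-2L)$ | 9 |
| $T_7$ | $T_3$, $(y,3\mid4)$ | $xy3\to x34\,(2L-2S,3S-3L,\underline{3L-2S})$, $xy4\,(2L-2S,3L-3S,S;6L-5S)$ | |
| | | $y23\to234\,(2S-2L,S-L,3L-2S;L)$, $y24\,(L-S,2S-2L,\underline{2L-S})$ | 7 |
| $T_8$ | $T_7$, $(2,3\mid5)$ | $123\to135\,(2S-3L,L-S,L;0)$, $125\,(2S-3L,\underline{S-L},2L-S)$ | |
| | | $234\to345\,(L-S,\underline{3L-2S},2S-2L)$, $245\,(S-L,3L-2S,S-L;2L-S)$ | 8 |
| $T_9$ | $T_8$, $(2,4\mid6)$ | $y24\to y46\,(L-S,\underline{4L-3S},2S-2L)$, $y26\,(L-S,3S-4L,2L-S;0)$ | |
| | | $245\to456\,(4L-3S,S-L,S-L;3L-2S)$, $256\,(3S-4L,\underline{S-L},3L-2S)$ | 9 |
| $T_{10}$ | $T_9$, $(4,5\mid7)$ | $345\to357\,(L-S,4S-5L,3L-2S;0)$, $347\,(L-S,\underline{5L-4S},2S-2L)$ | |
| | | $456\to567\,(4S-5L,\underline{S-L},4L-3S)$, $467\,(5L-4S,S-L,S-L;4L-3S)$ | 10 |
| $T_{11}$ | $T_8$, $(4,5\mid6)$ | $345\to356\,(L-S,4S-5L,3L-2S;0)$, $346\,(L-S,\underline{5L-4S},2S-2L)$ | |
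| | | $245\to256\,(\underline{S-L},3S-4L,3L-2S)$, $246\,(S-L,4L-3S,S-L;3L-2S)$ | 9 |
| $T_{12}$ | $T_1$, $(x,y,1\mid2)$ | $xy1\to y12\,(L,2S-2L,2L-S;2L)$, $x12\,(-L,2S-3L,3L-S;0)$, $xy2\,(2L-2S,3L-2S,S;6L-4S)$ | 4 |
| $T_{13}$ | $T_{12}$, $(y,1\mid3)$ | $ys1\to s13\,(S-2L,L,\underline L)$, $ys3\,(-L,S-2L,2L;0)$ | |
| | | $y12\to123\,(2S-3L,2L-S,\underline L)$, $y23\,(3L-2S,2L-S,2S-2L;4L-2S)$ | 5 |
| $T_{14}$ | $T_0$, $(x,y\mid1)$ | $xys\to ys1\,(L,S,2L;4L)$, $xs1\,(-L,S,\underline{3L})$ | 3 |

*Proof of Theorem 5.1.* The statement about Euler characteristics follows from results 1 and 2 of §3.1. By (3.3), it remains to evaluate (3.7) with $\alpha$ taken from Table 1.

*The trivial group, SU(2), SU(3), G₂, F₄ and SO(3).* The lists are $T_0,T_1,T_2,T_2,T_4,T_{14}$. In each of them, every triple with $Y_\sigma\neq0$ has an underlined weight or has $Y_\sigma=\alpha$. There are $\nu$ such triples, so the sum in (3.7) is $\nu\alpha$.

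*The rows with $C\neq0$.* The list $T_{13}$ is $T_3$ with the letters $2$ and $3$ exchanged. The list for SU(5) is therefore $T_7$ with the same exchange, and we may use $T_7$ instead.

In each of these six rows, all but one of the $\nu$ triples with $Y_\sigma\neq 0$ contribute $\alpha$, as before. The remaining triple has $Y_\sigma=\beta$ and contributes $\alpha-C/(1+\beta)$, where $C=\gamma_\sigma(\alpha-\beta)$ is read from the following table.

| Row | List | Triple | $(L-S)\gamma_\sigma$ | $\alpha-\beta$ |
|---|---|---|---|---|
| USp(4) | $T_{12}$ | $y12$ | $S$ | $4(L-S)$ |
| SU(4) | $T_3$ | $y23$ | $L$ | $2(L-S)$ |
| SU(5) | $T_7$ | $234$ | $2L-S$ | $5(L-S)$ |
| Spin(10) | $T_8$ | $245$ | $3L-2S$ | $4(L-S)$ |
| E₆ | $T_6$ | $456$ | $4L-3S$ | $3(L-S)$ |
| E₇ | $T_{10}$ | $467$ | $5L-4S$ | $2(L-S)$ |

*Spin(8).* Use $x-x_isz$ as the coordinate $x$. The first three blowups then become those of SU(4). The fourth center has classes $Z_1=x+e_3$ and $Z_2=e_2$, whereas the fourth center for F₄ has $Z_1=e_3$ and $Z_2=e_2$.

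Write $c(Y)$ as $Q(E_4)$, using (3.1) and adjunction. The class $Q(0)$ does not involve $Z_1$. By Remark 2.2, the rest of the pushforward to $X_3$ is $e_2$ times a power series in $Z_1$. Lemma 2.1(a), applied to the third blowup, gives $xe_2=0$. Both choices of $Z_1$ thus give the same pushforward, so Spin(8) has the generating function of F₄.

*E₈.* The last two blowups affect only the triple $246\,(\kappa,\alpha+2\kappa,\kappa)$ of $T_{11}$. Two of its weights coincide, so the rule would produce a zero weight. We therefore change its last weight to $\kappa+\varepsilon$, with $\varepsilon$ a new indeterminate.

The proof of (3.4) still gives $I_8(F)=I_6(F'')$ for the perturbed lists. The right side is regular at $\varepsilon=0$, and its value there is the polynomial $p_*F$. Hence Lemmas 3.1 and 3.2 and formula (3.7) hold in the limit $\varepsilon\to0$, degree by degree.

The blowup $(2,4,6\mid7)$ replaces the perturbed triple by

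$$
267\,(-\alpha-\kappa,\underline{\varepsilon-\alpha-\kappa},\alpha+2\kappa),\quad
467\,(\alpha+\kappa,\varepsilon,\kappa;\alpha+\kappa+\varepsilon),\quad
247\,(-\varepsilon,\underline{\alpha+\kappa-\varepsilon},\kappa+\varepsilon).
$$

The blowup $(4,7\mid8)$ replaces the last two of these by

$$
678\,(\underline\varepsilon,-\alpha,\alpha+\kappa),\qquad 468\,(\alpha,\varepsilon,\kappa;\alpha+\varepsilon),
$$

$$
278\,(-\varepsilon,2\varepsilon-\alpha,\alpha+\kappa-\varepsilon;0),\qquad 248\,(-\varepsilon,\underline{\alpha-2\varepsilon},\kappa+\varepsilon).
$$

The triples $267$, $678$ and $248$ each contribute $\alpha$, and $278$ contributes $0$. For $468$ we have $\gamma_\sigma=(\kappa-\alpha-\varepsilon)/\kappa$ and $\alpha-Y_\sigma=-\varepsilon$, so its contribution tends to $\alpha$. The other triples of $T_{11}$ contribute $8\alpha$. The total is $12\alpha$. ∎

## 6 Discussion

The proof of Theorem 1.1 uses smoothness only to have a Chow ring, and transversality only to know the dimension of $Z$. If divisors are read as operators on Chow groups, the same argument computes $f_*(E^a\cap[\widetilde X])$ for any variety $X$ and any $d$ effective Cartier divisors whose intersection scheme has codimension $d$. This covers the singular complete intersections of [FH2].

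The Segre class identity from which the earlier proofs start is now a consequence. Put $P(t)=\prod_i(t-Z_i)$. The polynomial

$$
R(t)=\frac{t+P(t)/P(-1)}{1+t}
$$

has degree less than $d$ and satisfies $R(E)=E/(1+E)$. Lemma 2.1 therefore gives

$$
f_*\frac{E}{1+E}=R(0)=\prod_{i=1}^d\frac{Z_i}{1+Z_i}.
$$
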